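\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{The T-exponential of Isotropic Random Matrices with Arbitrary Correlation Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An exact expression is derived for the Lyapunov and generalized Lyapunov exponents of the time-ordered exponential of an isotropic $N\times N$ matrix diffusion process. It holds for every $N$ and every correlation time $\tau$. The process may be Gaussian with detailed balance, or non-Gaussian with light tails, with or without detailed balance. The exponents are proved to be the Borel--Lindel\"of sums of a power series in $\tau$ whose coefficients are polynomials given by an explicit recursion. The shift formula of Il'yn, Sirota and Zybin gives the highest-degree parts of these polynomials, but in general not the remaining terms.

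The Lyapunov spectrum is also obtained as a limit of rational functions of $\tau$ built from one-time averages. For $N=2$ and detailed balance it is given by a convergent Stieltjes continued fraction.

{\small Keywords: Lyapunov exponents, random matrices, T-exponential, colored noise, Borel summation, turbulence}
\end{abstract}

\section{Introduction}

The equation $\partial_tQ=QA$ with a random matrix $A(t)$ governs the deformation of fluid elements, the mixing of a passive scalar and the growth of a weak magnetic field in a smooth random flow. These problems require the Lyapunov spectrum of the time-ordered exponential $Q$ and the growth rates $w(\eta)$ of its moments, known as the generalized Lyapunov exponents.

The case of isotropic Gaussian white noise was solved in \cite{LeJan,GK}. Il'yn, Sirota and Zybin \cite{ISZ1} considered isotropic non-Gaussian $\delta$-correlated processes. By functional integration they obtained the shift formula
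\begin{equation}\label{shift}
w(\eta)=w_A(\eta+\eta_0)-w_A(\eta_0),\qquad
(\eta_0)_{kp}=\frac{2k-1-N}{2}\,\delta_{kp},
\end{equation}
where $w_A$ is the cumulant function of $A$. In \cite{ISZ2,IKSZ} the same formula was put forward for processes with a finite correlation time $\tau$.

However, at finite $\tau$ this formula is only an approximation (see Section~\ref{sGauss}), and the other available results are partial. There are solutions for special models such as telegraph noise \cite{FMA}, and analyses of fast and slow strain in two dimensions \cite{CFKL}. Cumulant expansions \cite{vK} and their rigorous counterparts \cite{APW} give asymptotic series. Such series have been resummed by the Pad\'e--Borel method, without a proof, for tracers \cite{GM} and for inertial particles \cite{WMOD}. In the latter case the resummation was found to miss some contributions. To our knowledge, it has not been shown that the series determines the exponents of an isotropic T-exponential at a given $\tau>0$, even for the Ornstein--Uhlenbeck process.

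In this paper we find $w(\eta)$ for all $N$ and all $\tau$ for two classes of isotropic diffusion processes, one Gaussian and one non-Gaussian. The result is Eq.~(\ref{main}), with the coefficients (\ref{rec}). We use the rotating frame of \cite{GK,ISZ1} and keep the drift that the rotation produces. Apart from the shift by $\eta_0$, this drift is an antisymmetric operator tangent to spheres. It therefore drops out of the basic estimates even for complex $\tau$, and this makes the series summable. The summation uses classical ideas: the Nevanlinna--Sokal criterion \cite{Sokal}, Borel summation of eigenvalues \cite{GGS}, and Lindel\"of's convergence factor \cite{Hardy}. We then give two representations that are better suited to calculation, a continued fraction for $N=2$ and a formula in terms of one-time moments for any $N$.

\section{T-exponential of an isotropic diffusion process}

Let $E$ be a finite-dimensional Euclidean space with an orthogonal action $y\mapsto O\cdot y$ of $SO(N)$. We consider the real $N\times N$ matrix process
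\begin{equation}\label{sde}
A(t)=a(y(t)),\qquad
dy=\frac1\tau\bigl(c(y)-\nabla U(y)\bigr)dt+\sqrt{\frac2\tau}\,dB ,
\end{equation}
where $B$ is the standard Brownian motion in $E$. The functions $U,c,a$ are smooth and isotropic:
\[
U(O\cdot y)=U(y),\qquad c(O\cdot y)=O\cdot c(y),\qquad a(O\cdot y)=O\,a(y)\,O^T .
\]
We assume that $d\mu=e^{-U}dy$ is a probability measure, that $\dv(e^{-U}c)=0$, and that $y(t)$ is the stationary solution with one-time law $\mu$. Thus $\tau$ sets the correlation time and does not affect the one-time statistics. Detailed balance means $c=0$. The process is assumed to belong to one of two classes.

\begin{description}
\item[(G)] $U$ is a positive definite quadratic form plus a constant, $a$ is linear and $c=0$. Then $A$ is Gaussian, with any finite number of relaxation rates. In this class we put $p=2$.
\item[(NG)] For some $p\ge2$ and $b>0$,
\[
y\cdot\nabla U\ge b|y|^p-C,\qquad |c|\le C(1+|y|)^{p-1},\qquad |a|\le C(1+|y|)^{p-2}.
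\]
\end{description}
For example, $E$ may be the space of traceless matrices, with $a(y)=y$. Class (NG) then allows any smooth isotropic density $e^{-U(A)}$, skewed or not, that satisfies the first inequality with $p=3$. It also contains all bounded smooth isotropic functions of an Ornstein--Uhlenbeck process. In both classes $e^{k|a|}$ and $e^{k|y|}$ are $\mu$-integrable for every $k$.

The T-exponential is the solution of $\partial_tQ=QA$, $Q(0)=\hat1$. We use its Iwasawa decomposition $Q=z\,d\,R$, in which $z$ is upper unitriangular, $d={\rm diag}(d_1,\dots,d_N)$ is positive and $R\in SO(N)$. For a diagonal matrix $\eta={\rm diag}(\eta_1,\dots,\eta_N)$, the quantities to be found are
\begin{equation}\label{defw}
w(\eta,\tau)=\lim_{t\to\infty}\frac1t\ln\Bigl\langle\prod_s d_s(t)^{\eta_s}\Bigr\rangle,
\qquad
\lambda_s=\lim_{t\to\infty}\frac1t\ln d_s(t).
\end{equation}
The cumulant function in (\ref{shift}) is $w_A=\lim t^{-1}\ln\langle\exp\int_0^t\tr(\eta A)\,dt'\rangle$.

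For functions on $E$ the brackets denote the average over $\mu$. We write $(f,g)=\langle\bar fg\rangle$, $\|f\|^2=(f,f)$, and
\[
\gamma=1/\tau,\qquad \xi=\eta+\eta_0,\qquad \eta'=\eta+2\eta_0 .
\]
Constants denoted by $C$ may depend on the process and on a bound for $|\eta|$.

\section{Change of variables}

As in \cite{ISZ1}, put $X=RAR^T$. Substituting $Q=zdR$ into $A=Q^{-1}\partial_tQ$ gives
\[
X=d^{-1}z^{-1}(\partial_tz)\,d+d^{-1}\partial_td+\theta,\qquad \theta=(\partial_tR)R^T .
\]
The three terms are strictly upper triangular, diagonal and antisymmetric. Hence $\partial_t\ln d_s=X_{ss}$, and $\theta_{ij}=X_{ij}$ for $i>j$.

Now we rotate the driving process as well: $x=R\cdot y$, so that $X=a(x)$. The matrix $R$ is adapted and differentiable in $t$, and $d\tilde B=R\cdot dB$ is again a Brownian motion. By isotropy,
\[
dx=\gamma\bigl(c(x)-\nabla U(x)\bigr)dt+v(x)\,dt+\sqrt{2\gamma}\,d\tilde B,
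\qquad
v\cdot\nabla=\sum_{i>j}a_{ij}J_{ij}.
\]
Here $J_{ij}$ is the derivative along the rotation generated by $e_{ij}-e_{ji}$, and $e_{ij}$ are the matrix units. So $x$ is a non-degenerate diffusion with initial law $\mu$. It does not explode, since $|x|=|y|$. The moments in (\ref{defw}) equal $\langle\exp\int_0^t\tr(\eta\,a(x))\,dt'\rangle$, and the corresponding Feynman--Kac operator is
\begin{equation}\label{H}
H=\gamma L+V,\qquad L=\Delta+(c-\nabla U)\cdot\nabla,\qquad V=v\cdot\nabla+\tr(\eta a).
\end{equation}

Rotations preserve $\mu$, and $J_{ij}a=[e_{ij}-e_{ji},a]$. Therefore
\[
e^{U}\dv(e^{-U}v)=\sum_{i>j}J_{ij}a_{ij}=\sum_{i>j}(a_{jj}-a_{ii})=-2\tr(\eta_0a).
\]
It follows that
\begin{equation}\label{split}
V=K+\tr(\xi a),\qquad K=v\cdot\nabla-\tr(\eta_0a),
\end{equation}
where $K$ is antisymmetric on compactly supported functions. This is the operator form of the Jacobian found in \cite{ISZ1}. Formula (\ref{shift}) amounts to replacing $K$ by a constant. Note also that $K$ commutes with multiplication by any function of $|y|$.

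\section{The leading eigenvalue}\label{sEig}

In this section we show that $w$ exists, is a simple eigenvalue of $H$, and is analytic for all $\tau>0$. The eigenvalue description of moment exponents is classical for noise on a compact space \cite{Arnold}. Here the space is not compact, and in class (G) the term $v\cdot\nabla$ is not dominated by $L$.

Let $\cH^1$ be the space with the norm $\|f\|_1^2=\|f\|^2+\|\nabla f\|^2$, and let $\cH^{-1}$ be its dual. Smooth compactly supported functions are dense in $\cH^1$. For such a function and the vector field $Y=(1+|y|^2)^{p/2-1}y$, integration by parts gives
\[
\langle|f|^2\,Y\cdot\nabla U\rangle=\langle\dv(|f|^2Y)\rangle\le C\,\|(1+|y|)^{p-1}f\|\,\|f\|_1 .
\]
Since $Y\cdot\nabla U\ge b'(1+|y|)^{2p-2}-C$ with $b'>0$, we get
\begin{equation}\label{weight}
\|(1+|y|)^{p-1}f\|\le C\|f\|_1 .
\end{equation}

This inequality has several consequences. With Rellich's theorem it shows that $\cH^1$ is compactly embedded in $L^2(\mu)$. Hence $\|f\|\le C\|\nabla f\|$ whenever $\langle f\rangle=0$. Next, $\|af\|\le C\|f\|_1$, the operator $L:\cH^1\to\cH^{-1}$ is bounded, and
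\[
\re(f,-Lf)=\|\nabla f\|^2,\qquad L1=0,\qquad \langle Lf\rangle=0 .
\]
So there is a bounded operator $G:\cH^{-1}\to\cH^1$ defined by
\[
-LGh=h-\langle h\rangle,\qquad \langle Gh\rangle=0 .
\]
In class (NG) we have $|v|\le C(1+|y|)^{p-1}$, and $V:\cH^1\to\cH^{-1}$ is bounded too.

In both classes we define $K$ on $\cD=\{f\in\cH^1:\ Kf\in\cH^{-1}\}$, which contains the polynomials. Let $\chi_r=\chi(|y|/r)$ be a smooth cutoff equal to 1 near the origin. For $f,g\in\cD$,
\[
(g,Kf)=\lim_{r\to\infty}(\chi_r^2g,Kf)=\lim_{r\to\infty}(\chi_rg,K\chi_rf)=-(Kg,f).
\]
In particular,
\begin{equation}\label{skew}
\re(f,Kf)=0,\qquad \langle Vf\rangle=\langle\tr(\eta'a)\,f\rangle\qquad(f\in\cD).
\end{equation}

Suppose now that $P:\cH^1\to\cH^{-1}$ is bounded and satisfies
\begin{equation}\label{coer}
\re(f,Pf)\ge\beta\|f\|_1^2,\qquad\beta>0 .
\end{equation}
By (\ref{skew}), $\|(P-K)f\|_{-1}\ge\beta\|f\|_1$ on $\cD$. So the closed operator $P-K$ is injective and has closed range. If $g\in\cH^1$ annihilates this range, then $(P^*+K)g=0$ as a distribution. Thus $g\in\cD$, and pairing with $g$ gives $g=0$. If we work with zero-mean functions only, the same argument gives $(P^*+K)g={\rm const}$, and again $g=0$. We have proved the following.

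\begin{lemma}\label{lem}
Under (\ref{coer}), $P-K$ maps $\cD$ bijectively onto $\cH^{-1}$, and its inverse $\cH^{-1}\to\cH^1$ has norm at most $1/\beta$. If (\ref{coer}) holds only for $\langle f\rangle=0$, then the equation $(P-K)f=h+{\rm const}$ has a unique zero-mean solution $f\in\cD$, with the same bound.
\end{lemma}

Let $\gamma>0$ and let $\eta$ be real. For large real $\zeta$, the lemma applies to $P=\zeta-\gamma L-\tr(\xi a)$. Hence $H$ has compact resolvent in $L^2(\mu)$. By the Lumer--Phillips theorem it generates a strongly continuous semigroup. For smooth bounded $f\ge0$,
\begin{equation}\label{FK}
(\zeta-H)^{-1}f(x)=\mathbb E_x\int_0^\infty e^{-\zeta t}\,e^{\int_0^t\tr(\eta a(x(t')))dt'}f(x(t))\,dt .
\end{equation}
Indeed, stop the path on the sphere $|x|=r$. The right-hand side then solves the Dirichlet problem for $\zeta-H$ in the ball. These solutions increase with $r$ and are bounded in $\cH^1$ by (\ref{coer}). Their limit therefore belongs to $\cD$ and solves the equation in $E$, so (\ref{FK}) follows from uniqueness.

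Put $f=1$ in (\ref{FK}) and average over $\mu$. The moments are continuous in $t$, because $|a|$ has all exponential moments. Uniqueness of the Laplace transform gives
\[
\Bigl\langle\prod_sd_s(t)^{\eta_s}\Bigr\rangle=(1,e^{tH}1).
\]

The diffusion is non-degenerate, so the resolvent (\ref{FK}) has a strictly positive kernel. We use two standard facts. The spectral radius of a compact operator with a strictly positive kernel is a positive, algebraically simple eigenvalue with positive right and left eigenfunctions \cite[Ch.~V]{Schaefer}. The growth rate of the norm of a positive semigroup in $L^2$ equals the spectral bound of its generator, and this bound, if finite, belongs to the spectrum \cite[Sect.~VI.1]{EN}. Thus $H$ has a simple real eigenvalue $w$ with $t^{-1}\ln\|e^{tH}\|\to w$. Its eigenfunctions $u,u^*$ are positive, and we normalize them by $(u^*,u)=1$.

For the matching lower bound, put $u_M=\min(u,M)$ and $u_M^*=\min(u^*,M)$. For a fixed large $M$ and all $t$,
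\[
M^2(1,e^{tH}1)\ge(u^*_M,e^{tH}u_M)\ge e^{wt}\bigl[1-(u^*-u_M^*,u)-(u^*,u-u_M)\bigr]\ge\tfrac12e^{wt}.
\]
So the first limit in (\ref{defw}) exists and equals this eigenvalue.

The operator $P:\cH^1\to\cH^{-1}$ is affine in $(\gamma,\eta)$, and $K$ does not depend on them. By the Neumann series, the resolvent is holomorphic in $(\gamma,\eta)$ near each real point with $\gamma>0$. Its simple leading eigenvalue is then analytic as well. Hence \emph{$w(\eta,\tau)$ is real-analytic for all real $\eta$ and all $\tau>0$.}

Since $w$ is differentiable at $\eta=0$, Chebyshev's inequality and the Borel--Cantelli lemma give, almost surely,
\begin{equation}\label{lam}
\lambda_s=\frac{\partial w}{\partial\eta_s}(0,\tau).
\end{equation}
(Non-integer times cause no difficulty, since $\int_n^{n+1}|A|\,dt=o(n)$ almost surely.)

\section{Expansion in the correlation time}\label{sExp}

We substitute $u=\sum\tau^nu_n$ and $w=\sum\tau^nw_n$ into $Hu=wu$, with $\langle u\rangle=1$. This gives $Lu_{n+1}+Vu_n=\sum_{j=0}^nw_ju_{n-j}$, that is,
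\begin{equation}\label{rec}
u_0=1,\qquad w_n=\langle\tr(\eta'a)\,u_n\rangle,\qquad
u_{n+1}=G\Bigl(Vu_n-\sum_{j=0}^nw_ju_{n-j}\Bigr).
\end{equation}
Each $w_n(\eta)$ is a polynomial of degree at most $n+1$.

These coefficients depend only on the correlation functions of $A$. To see this, regard $f(R\cdot y)$ as a function of $y$ and $R$. Then $G=\int_0^\infty(e^{tL}-\langle\,\cdot\,\rangle)\,dt$ acts on $y$ alone, while $V$ is a first-order operator in $R$ with coefficients linear in $a(y)$. So $w_n$ is a finite combination of time integrals of correlators of order at most $n+1$, taken at $\tau=1$.

\subsection{Growth of the coefficients}

Put $\epsilon=1/2$ in class (G) and $\epsilon=0$ in class (NG). We claim that, for complex $\eta$ in any bounded set,
\begin{equation}\label{growth}
|w_n|+\|u_n\|_1+\|Vu_n\|_{-1}\le C^{n+1}(n!)^{\epsilon}.
\end{equation}

In class (NG) both $G$ and $V$ are bounded. So the numbers $\beta_n=\|u_n\|_1$ satisfy
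\begin{equation}\label{cat}
\beta_0=1,\qquad \beta_{n+1}\le C\sum_{j=0}^n\beta_j\beta_{n-j}.
\end{equation}
Comparison with the Catalan numbers gives $\beta_n\le(4C)^n$, which implies (\ref{growth}).

In class (G) we decompose $L^2(\mu)$ into the orthogonal spaces of Hermite polynomials of degree $m$. The operators $G$ and $J_{ij}$ preserve each space, with norms at most $C/(m+1)$ and $Cm$ respectively. Multiplication by $a_{ij}$ changes $m$ by $\pm1$ and has norm at most $C\sqrt{m+1}$. Thus $u_n$ is a polynomial in $y$ of degree at most $n$. On such polynomials,
\[
\|GVf\|+\|f\|_1\le C\sqrt{n+1}\,\|f\|,\qquad \|Vf\|\le C(n+1)^{3/2}\|f\| .
\]
We also have $|w_j|\le C\|u_j\|$ and $j!\,(n-j)!\le n!$. Hence $\beta_n=\|u_n\|/\sqrt{n!}$ satisfies (\ref{cat}), and (\ref{growth}) follows again.

\subsection{Complex correlation time}

Next we continue $w$ to a half-plane $\re\gamma\ge\kappa$, with $\kappa$ large and $\eta$ in a bounded complex set. Let $\mathcal R_\zeta h$ be the zero-mean solution of $(\zeta-H)f=h+{\rm const}$. Then
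\begin{equation}\label{res}
\|\mathcal R_\zeta h\|_1\le\frac C\kappa\,\|h\|_{-1}\qquad\text{for }\ |\zeta-w_0|\le1 .
\end{equation}
If $c=0$ or $\gamma$ is real, this follows from Lemma~\ref{lem}, because for zero-mean $f$
\[
\re\bigl(f,(\zeta-\gamma L-\tr(\xi a))f\bigr)\ge\kappa\|\nabla f\|^2-C\|f\|_1^2 .
\]
In these cases (\ref{res}) holds for all $\re\zeta\ge\re w_0-1$. If $c\ne0$ and $\gamma$ is complex, the process is of class (NG), and (\ref{res}) follows from the Neumann series in $\gamma^{-1}G(V-\zeta)$. As before, $\mathcal R_\zeta$ is holomorphic in all the parameters.

By (\ref{skew}), the equation $Hu=\zeta u$ with $\langle u\rangle=1$ is equivalent to
\begin{equation}\label{fix}
u=1+\mathcal R_\zeta\tr(\eta a),\qquad
\zeta-w_0=\bigl\langle\tr(\eta'a)\,\mathcal R_\zeta\tr(\eta a)\bigr\rangle .
\end{equation}
For large $\kappa$, the last expression is at most $1/2$ in modulus. By Rouch\'e's theorem there is exactly one root with $|\zeta-w_0|<1$, and it is holomorphic in $(\gamma,\eta)$.

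For real parameters this root is a real eigenvalue, so the leading eigenvalue satisfies $w\ge w_0-1$. The leading eigenfunction has non-zero mean. Hence $w$ also solves (\ref{fix}), and therefore $|w-w_0|\le1/2$. So the root is the required continuation of $w$.

\subsection{The remainder}

Consider the functional
\[
\ell(h)=\langle h\rangle+\langle\tr(\eta'a)\,\mathcal R_wh\rangle .
\]
It satisfies $\ell(1)=1$ and $|\ell(h)|\le C\|h\|_{-1}$. It also vanishes on $(H-w)f$ for every $f\in\cD$: for $f=1$ this is (\ref{fix}), and for zero-mean $f$ it follows from (\ref{skew}).

Put $r_n=w-\sum_{j<n}w_j\tau^j$. The recursion (\ref{rec}) gives the identity
\[
(H-w)\sum_{j=0}^n\tau^ju_j=\tau^nVu_n-\sum_{j=0}^n\tau^jr_{n-j}u_j .
\]
Applying $\ell$, we get
\[
r_n=\tau^n\ell(Vu_n)-\sum_{j=1}^n\tau^jr_{n-j}\,\ell(u_j).
\]
By (\ref{growth}), the numbers $\varrho_n=|r_n|\,|\tau|^{-n}(n!)^{-\epsilon}$ obey $\varrho_n\le C^{n+1}+\sum_{j=1}^nC^{j+1}\varrho_{n-j}$. So they grow at most geometrically. With a larger $C$,
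\begin{equation}\label{rem}
\Bigl|w-\sum_{j<n}w_j\gamma^{-j}\Bigr|\le C^{n+1}(n!)^\epsilon\,|\gamma|^{-n},
\qquad \re\gamma\ge\kappa,\quad n\ge0 .
\end{equation}
By Cauchy's inequalities, every derivative of $w$ with respect to $\eta$ satisfies an estimate of the same form.

\section{Summation of the series}

Fix a real $\eta$ and put $\Phi(\gamma)=(w-w_0)/\gamma$. This function is holomorphic and $O(|\gamma|^{-2})$ for $\re\gamma>\kappa$. By Section~\ref{sEig}, it also extends to a neighborhood of the whole positive axis. For $t\ge0$ define
\[
g(t)=\frac1{2\pi i}\int_{\re\zeta=r}e^{\zeta t}\,\Phi(\zeta)\,d\zeta .
\]
The integral does not depend on $r>\kappa$, and $|g(t)|\le Ce^{\kappa t}$. From (\ref{rem}), for $n\ge1$,
\[
\Bigl|g(t)-\sum_{j=1}^{n-1}w_j\frac{t^j}{j!}\Bigr|\le C^{n+1}\sqrt{n!}\;e^{rt}r^{-n}.
\]
For $t>0$ we choose $r=n/t$, and the right-hand side tends to zero as $n\to\infty$. Thus $g(t)=\sum_{j\ge1}w_jt^j/j!$ for all $t>0$.

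Now let $\gamma>0$ be arbitrary, and take $r>\max(\kappa,\gamma)$ and $\delta>0$. By Fubini's theorem,
\begin{equation}\label{fub}
\int_0^\infty e^{-\gamma t}t^{-\delta t}g(t)\,dt=\frac1{2\pi i}\int_{\re\zeta=r}\Phi(\zeta)\,I_\delta(\zeta-\gamma)\,d\zeta ,
\end{equation}
where $I_\delta(h)=\int_0^\infty e^{ht}t^{-\delta t}dt$ is an entire function of $h$. Choose $b>0$ so small that $\Phi$ is holomorphic near the rectangle $\gamma-b\le\re\zeta\le r$, $|\im\zeta|\le b$. In (\ref{fub}) we replace the right side of this rectangle by its other three sides. The new contour $\Gamma$ passes to the left of the point $\gamma$.

On $\Gamma$, the number $h=\zeta-\gamma$ has $\re h\le r$, and either $\re h=-b$ or $|\im h|\ge b$. So we can fix $\phi_0<\pi/2$ such that, for each such $h$, one of the angles $\phi\in\{0,\pm\phi_0\}$ gives $\re(he^{i\phi})\le-b/2$. On the ray $t=\rho e^{i\phi}$,
\[
|t^{-\delta t}|=\exp\bigl[-\delta\rho\,(\cos\phi\,\ln\rho-\phi\sin\phi)\bigr]\le e^{\delta(1+2\rho)} .
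\]
The middle expression decays faster than any exponential, uniformly for $|\phi|\le\phi_0$. Hence the integral $I_\delta(h)$ may be rotated onto the ray. By dominated convergence, $I_\delta(h)$ stays uniformly bounded on $\Gamma$ and tends to $-1/h$ as $\delta\to0$.

Since $\Phi$ is integrable on $\Gamma$, the right-hand side of (\ref{fub}) tends to
\[
\frac1{2\pi i}\int_\Gamma\frac{\Phi(\zeta)}{\gamma-\zeta}\,d\zeta=\Phi(\gamma),
\]
as one sees by closing the contour on the right. The argument applies equally to the $\eta$-derivatives of $w$. Restoring the term $w_0$, we arrive at the main result.

\begin{theorem}\label{thm}
Let $A(t)$ belong to class (G) or (NG), and let $w_n$ be the polynomials (\ref{rec}). For every $N$, every real diagonal $\eta$ and every $\tau>0$,
\begin{equation}\label{main}
w(\eta,\tau)=\lim_{\delta\to+0}\ \frac1\tau\int_0^\infty e^{-t/\tau}\,t^{-\delta t}
\left(\sum_{n=0}^\infty w_n(\eta)\,\frac{t^n}{n!}\right)dt .
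\end{equation}
The inner series converges for all $t$. The formula also holds for any $\eta$-derivative of $w$, with $w_n$ replaced by its derivative.
\end{theorem}

For $\tau<1/\kappa$ one may simply put $\delta=0$, and (\ref{main}) is the ordinary Borel sum. In class (NG), Eq.~(\ref{rem}) shows that $\sum w_n\tau^n$ itself converges to $w$ for small $\tau$. In class (G) this series can diverge for every $\tau>0$, as we shall see in Section~\ref{s2D}.

\section{The Lyapunov spectrum}

At $\eta=0$ we have $w_n=0$ for all $n$, and $u_n=0$ for $n\ge1$. Differentiating (\ref{rec}) at this point, we find that $\lambda_s$ is given by (\ref{main}) with $w_n$ replaced by
\begin{equation}\label{lamn}
\lambda_s^{(0)}=\langle a_{ss}\rangle,\qquad
\lambda_s^{(n)}=2\bigl\langle\tr(\eta_0a)\,(G\,v\cdot\nabla)^{n-1}G\,a_{ss}\bigr\rangle,\quad n\ge1 .
\end{equation}
The second and third derivatives at $\eta=0$ give, in the same way, the coefficients $D_{sq}$ and $F_{sqp}$ of \cite{ISZ1}.

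To compare the result with (\ref{shift}), we need two properties of the polynomials $w_n$.

First, they are symmetric in the components of $\xi=\eta+\eta_0$. Indeed, $Q$ and $OQO^T$ have the same law, and $d(OQO^T)=d(OQ)$. So the moment in (\ref{defw}) is the mean value of $\int_{SO(N)}\prod_sd_s(OQ)^{\eta_s}dO$. By Harish-Chandra's theorem on spherical functions \cite[Ch.~IV, Theorem~4.3]{Helgason}, this integral is invariant under permutations of the components of $\xi$. The same is then true of $w$ and, by (\ref{rem}), of each $w_n$.

Second, the part of $w_n$ of degree $n+1$ is obtained by omitting $v\cdot\nabla$ from $V$. What remains of $H$ is $\gamma L+\tr(\eta a)$, whose leading eigenvalue is $w_A$. The expansion of $w_A$ is $\sum_n\tau^nk_{n+1}(\eta)$, where $k_n$ is homogeneous of degree $n$ and is $1/n!$ times the time-integrated $n$-th cumulant of $\tr(\eta A)$ at $\tau=1$. By isotropy, $k_n$ is symmetric. Thus
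\begin{equation}\label{struct}
w_n(\eta)=k_{n+1}(\xi)-k_{n+1}(\eta_0)+l_n(\xi),
\end{equation}
where $l_n$ is a symmetric polynomial of degree at most $n$ with $l_n(\eta_0)=0$. The shift formula omits the terms $l_n$.

\subsection{Gaussian process}\label{sGauss}

Let $A=S+\Omega$, with independent Gaussian strain $S$ (symmetric and traceless) and vorticity $\Omega$ (antisymmetric). Let both have the correlation function $e^{-|t|/\tau}$, and let $\langle S_{ij}^2\rangle=\sigma^2/2$ and $\langle\Omega_{ij}^2\rangle=\omega^2/2$ for $i\ne j$. Then $G$ divides a Hermite polynomial of degree $m\ge1$ by $m$, and $w_n=0$ for even $n$. We may take $\tr\eta=0$.

From (\ref{rec}) we get $u_1=\tr(\eta S)$ and $w_1=\sigma^2\tr(\eta\eta')$. The adjoint operator is $V^*=-v\cdot\nabla+\tr(\eta'a)$. With $u_1^*=\tr(\eta'S)$,
\begin{align*}
Vu_1&=(\tr\eta S)^2+2\sum_{i>j}(\eta_i-\eta_j)(S_{ij}+\Omega_{ij})S_{ij},\\
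V^*u_1^*&=(\tr\eta'S)^2-2\sum_{i>j}(\eta'_i-\eta'_j)(S_{ij}+\Omega_{ij})S_{ij}.
\end{align*}
The recursion gives $w_3=(V^*u_1^*,GVu_1)-w_1^2$. The first term is half the covariance of the two expressions above. Their diagonal parts have covariance $2w_1^2$. The variables $(S_{ij}+\Omega_{ij})S_{ij}$ are independent, with variance $\sigma^4/2+\sigma^2\omega^2/4$. Finally, $\sum_{i>j}(\eta_i-\eta_j)(\eta_i'-\eta_j')=N\tr(\eta\eta')$. Hence $w_3=-N(\sigma^2+\omega^2/2)\,w_1$, and
\begin{equation}\label{gauss}
\lambda_s=\sigma^2\tau\,(2s-1-N)\Bigl[1-N\Bigl(\sigma^2+\frac{\omega^2}2\Bigr)\tau^2\Bigr]+O(\tau^5).
\end{equation}
For this process $w_A=\sigma^2\tau\tr\eta^2$ exactly. So (\ref{shift}) gives only the first term in the square brackets, and it does not depend on the vorticity.

\subsection{Non-Gaussian process}

Under detailed balance, (\ref{struct}) can be sharpened. By (\ref{split}), the simultaneous change $a\to-a$, $\xi\to-\xi$ turns $H$ into $H^*$, which has the same leading eigenvalue. The change $a\to-a$ alone multiplies $w_n$ by $(-1)^{n+1}$. So $w_n$, as a function of $\xi$, has parity $(-1)^{n+1}$.

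Suppose also that $\tr A=0$, and take $\tr\eta=0$. The symmetric polynomials of degree at most two are then spanned by $1$ and $\tr\xi^2$. Hence
\[
l_1=l_2=0,\qquad l_3={\rm const}\cdot(\tr\xi^2-\tr\eta_0^2).
\]
For such processes the shift formula is exact through the third cumulant, and its first correction only renormalizes the Gaussian term.

For $N=3$, write $\tau k_2=D\tr\eta^2$ and $\tau^2k_3=-F\tr\eta^3$, in the notation of \cite{ISZ1}. Even symmetric polynomials do not contribute to $\lambda_2$, so
\[
\tfrac12(\lambda_3-\lambda_1)=2D+O(\tau^3),\qquad \lambda_2=2F+O(\tau^4).
\]
The values found in \cite{ISZ1} are thus the leading terms of the exact answer (\ref{main}), (\ref{lamn}).

\section{Two dimensions}\label{s2D}

For $N=2$ and $c=0$ the limit in (\ref{main}) can be taken explicitly. We consider $\lambda=(\lambda_2-\lambda_1)/2$, since $\lambda_1+\lambda_2=\langle\tr a\rangle$ is known. Put
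\[
\psi=\frac{a_{22}-a_{11}}2-i\,\frac{a_{21}+a_{12}}2,\qquad \varpi=\frac{a_{21}-a_{12}}2,\qquad \hat m=\frac{J_{21}}{2i},
\]
and assume $\psi\not\equiv0$. We call a function with $\hat mf=mf$ a harmonic of order $m$. The strain $\psi$ has order 1, and the vorticity $\varpi$ has order 0. We have $\tr(\eta_0a)=\re\psi$ and
\[
v\cdot\nabla=2i\,a_{21}\,\hat m=(\bar\psi-\psi+2i\varpi)\,\hat m .
\]

This operator changes the order by at most one and annihilates order zero, while $G$ preserves the order. So, starting from $\psi$, negative orders are never reached, and order zero may be discarded. Let $\Pi_+$ be the projection on positive orders. Then (\ref{lamn}) gives $\lambda^{(0)}=0$ and
\[
\lambda^{(n)}=\re\,(\psi,M^{n-1}f_0),\qquad f_0=G\psi,\qquad M=G\,\Pi_+\,2i\,a_{21}\,\hat m .
\]

On finite sums of positive harmonics in $\cH^1$ we introduce the scalar product
\[
[f,g]=(\nabla\hat mf,\nabla g).
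\]
The operator $M$ preserves this space. It is antisymmetric there, because
\[
[f,Mg]=(\hat mf,\,2i\,a_{21}\,\hat mg)=-[Mf,g].
\]
(The weight $\hat m$ is that of the discrete series of $SL(2,\mathbb R)$ \cite{Barg}. The structure that results is the one known for effective diffusivities \cite{AM}.) Since $(\psi,g)=[f_0,g]$, we obtain
\begin{equation}\label{q}
\lambda^{(2j)}=0,\qquad \lambda^{(2j+1)}=(-1)^jq_j,\qquad q_j=[M^jf_0,M^jf_0].
\end{equation}

The matrices $(q_{i+j})$ and $(q_{i+j+1})$ are the Gram matrices of the vectors $(-M^2)^jf_0$ and $M(-M^2)^jf_0$. They are non-negative, so by Stieltjes' theorem $q_j=\int_0^\infty x^jd\nu(x)$ for a positive measure $\nu$. By (\ref{growth}), $q_j\le C^{j+1}j!$. The inner series in (\ref{main}) may therefore be summed under the integral sign:
\[
\sum_j(-1)^jq_j\frac{t^{2j+1}}{(2j+1)!}=\int\frac{\sin(t\sqrt x)}{\sqrt x}\,d\nu(x).
\]
This is at most $q_0t$ in modulus, so we can put $\delta=0$ for every $\tau$ and integrate over $t$.

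The bound on $q_j$ also gives Carleman's condition $\sum q_j^{-1/2j}=\infty$. Under this condition $\nu$ is unique, and the convergents of its Stieltjes continued fraction approach the integral alternately from above and below \cite[Ch.~5]{Baker}. We have obtained the following.

\begin{theorem}
Let $N=2$ and $c=0$. There is a finite positive measure $\nu$ such that, for every $\tau>0$,
\begin{equation}\label{stiel}
\lambda(\tau)=\int_0^\infty\frac{\tau\,d\nu(x)}{1+\tau^2x}
=\cfrac{q_0\tau}{1+\cfrac{\alpha_1\tau^2}{1+\cfrac{\alpha_2\tau^2}{1+\cdots}}}\ .
\end{equation}
The moments of $\nu$ are the numbers (\ref{q}), and $\alpha_j\ge0$ is determined by $q_0,\dots,q_j$. The fraction converges or terminates. In particular, $\lambda/\tau$ is non-increasing and $\lambda\tau$ is increasing in $\tau$.
\end{theorem}

For the Gaussian process of Section~\ref{sGauss} we have $\langle|\psi|^2\rangle=\sigma^2$, $\langle\varpi^2\rangle=\omega^2/2$ and $f_0=\psi$. Then
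\begin{align*}
Mf_0={}&-\tfrac12\psi^2+i\varpi\psi,\\
M^2f_0={}&\tfrac13\bigl[\psi^3-3i\varpi\psi^2-(|\psi|^2-2\sigma^2)\psi-(2\varpi^2-\omega^2)\psi\bigr]-(2\sigma^2+\omega^2)\psi .
\end{align*}
The displayed terms are orthogonal, and $[f,f]=mn\|f\|^2$ for a Hermite polynomial of degree $n$ and order $m$. With $\alpha_1=q_1/q_0$ and $\alpha_2=q_2/q_1-q_1/q_0$, this gives
\[
q_0=\sigma^2,\qquad \alpha_1=2\sigma^2+\omega^2,\qquad
\alpha_2=\frac{20\sigma^4+18\sigma^2\omega^2+2\omega^4}{3(2\sigma^2+\omega^2)} .
\]
The first two values agree with (\ref{gauss}). The highest harmonic of $M^jf_0$ is $(-1)^j\psi^{j+1}/(j+1)$, so $q_j\ge(j+1)!\,\sigma^{2j+2}$. Thus the power series for $\lambda$ diverges at every $\tau>0$, although the continued fraction converges.

\section{One-time moments}

The coefficients (\ref{lamn}) involve correlations at several times. We now show that, for any $N$ and in both classes, the Lyapunov spectrum can also be found from one-time averages. We use an expansion in polynomials, a standard device for Fokker--Planck equations \cite{Risken}. What has to be proved is its convergence at arbitrary $\tau$.

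Let $H_0=\gamma L+v\cdot\nabla$ be the operator (\ref{H}) at $\eta=0$. By Section~\ref{sEig}, zero is a simple eigenvalue of $H_0$, with eigenfunctions $1$ and $u^*>0$. First-order perturbation theory and (\ref{lam}) give $\lambda_s=(u^*,a_{ss})$. By the Fredholm alternative, there is a unique zero-mean $f$ with $-H_0f=a_{ss}-\lambda_s$. Averaging this equation and using (\ref{skew}), we get
\begin{equation}\label{corr}
\lambda_s=\langle a_{ss}\rangle+2\langle\tr(\eta_0a)\,f\rangle .
\end{equation}

Let $\mathcal P_n$ be the space of real zero-mean polynomials of degree at most $n$. Consider functions $f_n\in\mathcal P_n$ such that
\begin{equation}\label{gal}
(\varphi,-H_0f_n)=\varepsilon_n\,(\varphi,a_{ss})\qquad\text{for all }\varphi\in\mathcal P_n ,
\end{equation}
where $\varepsilon_n$ are real numbers. Taking $\varphi=f_n$ and using (\ref{split}) and (\ref{weight}), we find, at fixed $\tau$,
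\[
\|f_n\|_1\le C\bigl(\|f_n\|+|\varepsilon_n|\bigr).
\]

Suppose that $\|f_n\|$ is bounded and $\varepsilon_n\to\varepsilon$ along a sequence $n\to\infty$. A subsequence of $f_n$ then converges to some $\tilde f$, weakly in $\cH^1$ and strongly in $L^2(\mu)$. For a suitable constant, the distribution $e^{-U}(H_0\tilde f+\varepsilon a_{ss}-{\rm const})$ annihilates all polynomials. This distribution has the form $h_0+\dv h_1$, where $e^{k|y|}h_0$ and $e^{k|y|}h_1$ are integrable for every $k$. Its Fourier transform is therefore entire and has a zero Taylor series, so the distribution vanishes. Pairing with $u^*$ shows that the constant is $\varepsilon\lambda_s$. Hence $\tilde f=\varepsilon f$.

It follows that $\|f_n\|=1$ is incompatible with $\varepsilon_n\to0$. So, for large $n$, the system (\ref{gal}) with $\varepsilon_n=1$ is uniquely solvable, and its solutions are bounded. By the preceding paragraph they converge to $f$. Substitution into (\ref{corr}) gives the following.

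\begin{theorem}
Let $\{\varphi_i\}$ be a basis of $\mathcal P_n$, and define
\begin{align*}
\mathsf L_{ij}&=\langle\nabla\varphi_i\cdot\nabla\varphi_j-\varphi_i\,c\cdot\nabla\varphi_j\rangle,&
\mathsf T_{ij}&=\langle\varphi_i\,v\cdot\nabla\varphi_j\rangle,\\
\mathsf h_i&=2\langle\varphi_i\tr(\eta_0a)\rangle,&
\mathsf a_i&=\langle\varphi_i\,a_{ss}\rangle .
\end{align*}
For every $\tau>0$ the matrix $\mathsf L-\tau\mathsf T$ is invertible for all large $n$, and
\begin{equation}\label{mom}
\lambda_s=\langle a_{ss}\rangle+\lim_{n\to\infty}\tau\,\mathsf h^T(\mathsf L-\tau\mathsf T)^{-1}\mathsf a .
\end{equation}
\end{theorem}

If $a(y)=y$ and $c=0$, all these entries are built from one-time moments of $A$ of order at most $2n+1$. For such a process, these moments and the single number $\tau$ give the whole Lyapunov spectrum.

\section{Conclusion}

We have found the Lyapunov and generalized Lyapunov exponents of an isotropic T-exponential without assuming that the correlation time is small. For any matrix size they are given by (\ref{main}), with the coefficients (\ref{rec}) and (\ref{lamn}). The expansion in the correlation time thus determines the exponents at every $\tau$, even when it diverges.

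Two features of the formula of \cite{ISZ1} survive at finite $\tau$: the symmetry in $\eta+\eta_0$, and the highest-degree part of each coefficient (\ref{struct}). The lower-degree terms come from the rotation of the frame during one correlation time. They are present even for a Gaussian process (\ref{gauss}), where they make the spectrum depend on the vorticity.

For calculations one can use the rational approximations (\ref{mom}), which need only one-time averages. In two dimensions with detailed balance there is also the continued fraction (\ref{stiel}), whose successive convergents enclose the exact value.

The proofs cover the diffusion processes of classes (G) and (NG). They do not cover jump processes, heavy tails, or Gaussian processes without detailed balance, and we make no claim about (\ref{main}) in those cases.

\end{document}
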